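\documentclass{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pf}{\mathop{\mathrm{pf}}}
\newcommand{\problem}[3]{%
\begin{center}\fbox{\begin{tabular}{p{16mm}p{100mm}}
\multicolumn{2}{l}{\textsc{#1}}\\
\textsl{Input:} & #2\\
\textsl{Question:} & #3
\end{tabular}}\end{center}}

\begin{document}

\title{Parameterized Rural Postman Problem\\ with Capacities, in Polynomial Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Rural Postman Problem asks for a closed walk that traverses a set $R$ of required edges and spends at most $\ell$ on additional traversals. Let $k$ be the number of components of $R$. Gutin, Wahlstr\"om and Yeo gave a randomized algorithm using $O^*(2^k)$ time and $O^*(2^k)$ space when $\ell$ is polynomially bounded. We strengthen their theorem in three ways, keeping the running time $O^*(2^k)$. First, the space becomes polynomial. Second, the weights and $\ell$ may be arbitrary: only the amount by which $\ell$ exceeds the matching lower bound has to be polynomial. Third, the numbers of traversals of edges and of visits to vertices may be bounded from above. In undirected graphs we allow arbitrary such capacities, so the theorem also contains the algorithm of Bj\"orklund, Husfeldt and Taslaman for a shortest cycle through $k$ specified elements. In directed graphs we allow capacities among the end-vertices of required arcs; without this restriction the problem is NP-hard for $k=2$. We also show that a base smaller than 2 would carry over to Set Cover with unrestricted set sizes. The algorithm remains randomized.
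\end{abstract}

\section{Introduction}

Multigraphs in this paper may have loops and parallel edges, and a loop adds two to the degree of its vertex. We use the word \emph{edge} for arcs too when a statement covers both directed and undirected multigraphs. Walks in a directed multigraph follow the arcs, whereas its \emph{components} are its weakly connected components. A closed walk \emph{visits} a vertex each time it enters it. We write $\N=\{0,1,2,\dots\}$ and $[t]=\{1,\dots,t\}$. The notation $O^*$ hides factors polynomial in the input length.

We study the following problem, in which all numbers are written in binary.

\problem{Capacitated Rural Postman Problem (CRPP)}
{A directed or undirected multigraph $G=(V,E)$, weights $\omega:E\to\N$, demands $a:E\to\N$ (not all zero), capacities $b:E\to\N\cup\{\infty\}$ with $b\ge a$ and $c:V\to\N\cup\{\infty\}$, and an integer $\ell$.}
{Is there a closed walk of weight at most $\sum_e a(e)\omega(e)+\ell$ that traverses each edge $e$ between $a(e)$ and $b(e)$ times and visits each vertex $v$ at most $c(v)$ times?}

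Let $R=\{e:a(e)\ge 1\}$ be the set of \emph{required} edges and $V(R)$ the set of their end-vertices. The parameter is the number $k$ of components of $(V(R),R)$. When $a\le 1$ and all capacities are infinite, we get the \textsc{Directed} and the \textsc{Undirected Rural Postman Problem} (DRPP and URPP).

Frederickson \cite{Fre} solved these two problems in polynomial time for each fixed $k$, and Sorge \emph{et al.}~\cite{SBNW} asked whether DRPP is fixed-parameter tractable in $k$. The closest earlier result is the main theorem of Gutin, Wahlstr\"om and Yeo \cite{GWY}: if $\ell$ is bounded by a polynomial in $|V|$, then DRPP and URPP have randomized algorithms that use $O^*(2^k)$ time and space. Marx and Pilipczuk \cite{MP} independently treated a matching problem that is equivalent to DRPP. The route through that problem needs only polynomial space, but it does not give the time bound $O^*(2^k)$.

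The algorithm of \cite{GWY} starts by passing to shortest-path distances, and then tabulates a best path for each subset of the components. The first step rules out capacities, since the paths of a solution may compete for the same edges. The second step takes exponential space. Some problems with capacities or large demands have been solved separately. Bj\"orklund \emph{et al.}~\cite{BHT} find a shortest cycle through $k$ specified vertices or edges of an undirected graph in randomized time $O^*(2^k)$; see also \cite{Wah}. Kowalik \emph{et al.}~\cite{KLNSW} and Mannens \emph{et al.}~\cite{MNSS} study tours and connected flows with prescribed numbers of visits. In all these results the parameter counts individual vertices or edges. In CRPP each of the $k$ components can be arbitrarily large and can contain arbitrarily many vertices of odd degree.

To state our result, we describe a walk by its numbers of traversals. For $x\in\N^E$, let $G_x$ be the multigraph with $x(e)$ copies of each edge $e$. We call $x$ \emph{admissible} if $a\le x\le b$ and every vertex $v$ has even degree at most $2c(v)$ in $G_x$. In the directed case the degree condition is that the in-degree of $v$ equals its out-degree and is at most $c(v)$. We call $x$ \emph{connecting} if $V(R)$ lies in one component of $G_x$. The \emph{cost} of $x$ is $\sum_e\omega(e)(x(e)-a(e))$. Components of $G_x$ that miss $V(R)$ can be discarded. Hence, by Euler's theorem, an instance is positive if and only if some connecting admissible vector has cost at most $\ell$.

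Let $\ell_0$ be the least cost of an admissible vector, connecting or not, and let $\ell_0=\infty$ if there is none. This is the usual matching (or flow) lower bound. The \emph{gap} of the instance is $g=\max\{0,\ell-\ell_0\}$. Finally, a directed instance is \emph{tame} if every vertex outside $V(R)$, and every arc incident with such a vertex, has infinite capacity.

\begin{theorem}\label{thm:main}
Undirected instances and tame directed instances of CRPP, of length $s$ and with gap $g$, can be solved by a randomized algorithm in time $2^k(g+1)s^{O(1)}$ and space $s^{O(1)}$. The algorithm rejects every negative instance. On a positive instance it returns, with probability at least $1/2$, a connecting admissible vector of cost at most $\ell$.
\end{theorem}

Every instance of DRPP is tame, and $\ell_0\ge0$. So Theorem~\ref{thm:main} gives the theorem of \cite{GWY} with polynomial instead of exponential space, and under a weaker hypothesis on $\ell$. It also contains the bound of \cite{BHT}. For example, to ask for a cycle through $k\ge2$ specified vertices, put a required loop at each of them, let $b=1$, and let $c$ be 2 on the specified vertices and 1 elsewhere. For instances with a large gap we obtain the following.

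\begin{theorem}\label{thm:approx}
Let $p$ be a positive integer. Consider an undirected or tame directed instance of length $s$ in which the least cost $\ell^*$ of a connecting admissible vector is finite. A randomized algorithm finds, with probability at least $1/2$, a connecting admissible vector of cost at most $\ell^*+(\ell^*-\ell_0)/p$. It uses time $2^kp\,(s+\log p)^{O(1)}$ and space $(s+\log p)^{O(1)}$.
\end{theorem}

The main point of the proof is a connectivity sieve that acts only on the \emph{ends} of paths. The sieve of \cite{GWY}, which follows Cygan \emph{et al.}~\cite{CNPPRW}, splits the components into two sides and solves the sides independently. With capacities this fails, because the sides share the vertices outside $V(R)$. We use one Pfaffian for the whole graph, in which a path with ends $u,v$ receives the factor $y_u+y_v$. Adding 1 to the variables $y_u$ on one side changes exactly the factors of the paths that cross the split, and this suffices to cancel all disconnected solutions.

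Several ingredients are known. Summing the two orientations of a path in characteristic two is an idea from \cite{Bjo,BHT,Wah}, and the factor $y_u+y_v$ is closely related to the linear representation of Mader's disjoint paths \cite[Chapter~73]{Sch}. We extract coefficients in small space as Lokshtanov and Nederlof \cite{LN} do. Our treatment of large demands in directed graphs uses a proximity argument of the kind found in \cite{KLNSW,MNSS}. Without capacities, determinantal sieving \cite{EKW} would be another way to obtain polynomial space.

Theorems~\ref{thm:main} and~\ref{thm:approx} are proved in Section~\ref{sec:link}. In Section~\ref{sec:limits} we show that tameness cannot be dropped unless P${}={}$NP, and we relate the base 2 to \textsc{Set Cover}. We do not obtain a deterministic algorithm, nor an exact one whose running time is independent of $g$. These questions are discussed in Section~\ref{sec:dis}.

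\section{Parameterized Connecting Linkage}\label{sec:link}

Let $H$ be a simple undirected graph and let $T_1,\dots,T_k$ be disjoint sets of its vertices. The members of $T=T_1\cup\dots\cup T_k$ are the \emph{terminals}. A \emph{linkage} is a set $L$ of vertex-disjoint paths, each with at least one edge, such that the set of all their end-vertices is exactly $T$. We identify $L$ with its set of edges when convenient. Let $\Gamma(L)$ be the multigraph on $[k]$ that has an edge $ij$ for each path of $L$ with one end in $T_i$ and the other in $T_j$. We say that $L$ is \emph{connecting} if $\Gamma(L)$ is connected.

\problem{Connecting Linkage (CL)}
{A simple undirected graph $H$, weights $w:E(H)\to\N$, disjoint sets $T_1,\dots,T_k\subseteq V(H)$, and an integer $\ell$.}
{Is there a connecting linkage of weight at most $\ell$?}

We denote by $\mu$ the least weight of a linkage. We say that $(H,w)$, with its terminal sets, \emph{models} an instance of CRPP if the following hold.
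\begin{description}
\item[P1] From any linkage $L$ we can compute in polynomial time an admissible vector of cost $w(L)$, which is connecting if $L$ is connecting.
\item[P2] For every connecting admissible vector $x$ there is a connecting linkage whose weight is at most the cost of $x$.
\end{description}
In that case the two instances have the same answer for every $\ell$, and $\mu\ge\ell_0$ by (P1). We first model undirected instances, then solve CL, and deal with directed instances last.

\subsection{The ``disjoint paths'' transformation}

\begin{lemma}\label{lem:undirected}
Given an undirected instance of CRPP, we can in polynomial time either construct a model with $k$ terminal sets or conclude that there is no connecting admissible vector.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_k$ be the vertex sets of the components of $(V(R),R)$. Let $E'$ consist of $\min\{2,b(e)-a(e)\}$ copies of each edge $e$ that is not a loop. For $J\subseteq E'$, let $a+J$ be the vector obtained from $a$ by adding the numbers of copies in $J$. Write $d_J(v)$ for the number of edges of $J$ at $v$, and $d_a(v)$ for the degree of $v$ in $G_a$.

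Let $x$ be connecting and admissible. Discard the components of $G_x$ that miss $V(R)$, set $x(e)=a(e)$ for every loop $e$, and subtract 2 from $x(e)$ as long as $x(e)\ge a(e)+3$. These steps keep $x$ connecting and admissible and do not increase its cost. So in (P2) we may assume that
\begin{equation}\label{eq:normal}
x=a+J\text{ with }J\subseteq E',\text{ and all edges of $G_x$ lie in one component.}
\end{equation}

For $v\notin V(R)$, let $h(v)=\min\{c(v),d_{E'}(v)\}$. For $v\in V(R)$, let $h(v)$ be the largest integer that has the parity of $d_a(v)$ and is at most $\min\{2c(v)-d_a(v),d_{E'}(v)\}$. If $a+J$ is admissible, then $d_J(v)\le h(v)$ for every $v\in V(R)$. Hence we may stop if some $h(v)$ is negative.

Otherwise we build $H$. It has $h(v)$ \emph{copies} of each vertex $v$, and two vertices $e_u,e_v$ for each edge $e=uv$ of $E'$. Its edges are:
\begin{itemize}
\item the edge $e_ue_v$, of weight $\omega(e)$, for each $e=uv\in E'$;
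\item an edge of weight 0 from each vertex $e_v$ to each copy of $v$;
\item an edge of weight 0 between any two copies of $v$, for each $v\in V(R)$.
\end{itemize}
Let $T_i$ be the set of copies of vertices of $V_i$. As $h(v)\le |E'|$, the graph $H$ has polynomial size.

To prove (P1), take a linkage $L$ and let $J=\{e=uv\in E': e_ue_v\in L\}$. The cost of $a+J$ is $w(L)$. A vertex $e_v$ has degree 0 or 2 in $L$. Thus $L$ joins it to exactly one copy of $v$ if $e\in J$, and to zero or two copies otherwise. It follows that the sum of the degrees in $L$ of the copies of $v$ is $d_J(v)$ plus a nonnegative even number. This sum equals $h(v)$ if $v\in V(R)$, and otherwise it is even and at most $2h(v)$. In both cases $d_a(v)+d_J(v)$ is even and at most $2c(v)$, so $a+J$ is admissible. A path of $L$ from a copy of $u$ to a copy of $v$ gives a walk from $u$ to $v$ in $J$. Hence $a+J$ is connecting if $L$ is.

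To prove (P2), take $x$ as in (\ref{eq:normal}), and cut an Euler tour of $G_x$ at every visit to $V(R)$. Each piece is either a single edge of $G_a$, or a trail in $J$ whose ends are in $V(R)$ and whose inner vertices are not. A vertex $v\in V(R)$ occurs $d_J(v)\le h(v)$ times as an end of such a trail. A vertex $v\notin V(R)$ occurs $d_J(v)/2\le h(v)$ times as an inner vertex. Give every occurrence its own copy of the vertex, and route every edge $e=uv$ of $J$ through $e_u$ and $e_v$. The trails become vertex-disjoint paths of $H$ between distinct terminals. For $v\in V(R)$ the number $h(v)-d_J(v)$ of unused copies is even, and we pair them by edges of weight 0. The result is a linkage whose weight is the cost of $x$. The tour meets every $V_i$, and no edge of $G_a$ joins two different sets $V_i$. Therefore the linkage is connecting.
\end{proof}

\subsection{Matching form}

From now on we fix an instance of CL, and all polynomials have coefficients in $\F_2$. Take an indeterminate $\xi_e$ for each edge $e$ of $H$, an indeterminate $y_u$ for each terminal $u$, and one more indeterminate $z$. For a set $L$ of edges, put $\xi^L=\prod_{e\in L}\xi_e$.

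We define a graph $K$ whose vertices are the terminals and two vertices $v^+,v^-$ for each nonterminal $v$. Every edge $f$ of $K$ has a label $\lambda(f)$ and a weight $w(f)$, as follows.
\begin{center}
\begin{tabular}{llll}
in $H$ & edges of $K$ & label & weight\\ \hline
vertex $v\notin T$ & $v^+v^-$ & $1$ & $0$\\
edge $uv$ with $u,v\notin T$ & $u^+v^-$ and $u^-v^+$ & $\xi_{uv}$ & $w(uv)$\\
edge $uv$ with $u\in T$, $v\notin T$ & $uv^+$ & $\xi_{uv}$ & $w(uv)$\\
 & $uv^-$ & $\xi_{uv}y_u$ & $w(uv)$\\
edge $uv$ with $u,v\in T$ & $uv$ & $\xi_{uv}(y_u+y_v)$ & $w(uv)$
\end{tabular}
\end{center}
With $M$ ranging over the perfect matchings of $K$, let
\begin{equation}\label{eq:P}
P(\bar\xi,\bar y,z)=\sum_M z^{w(M)}\prod_{f\in M}\lambda(f).
\end{equation}
For a path $Y$ with end-vertices $u,v\in T$, put $\rho_Y=y_u+y_v$.

\begin{lemma}\label{lem:expand}
The graph $K$ has a perfect matching if and only if $H$ has a linkage, and then the least weight of a perfect matching is $\mu$. Moreover,
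\[
P=\sum_L z^{w(L)}\,\xi^L\,B_L(\bar\xi,z)\prod_{Y\in L}\rho_Y,
\]
where $L$ ranges over the linkages and $Y$ over the paths of $L$. The polynomial $B_L$ involves $\xi_e$ only for edges $e$ that have no vertex on $L$, and $B_L(\bar 0,z)=1$.
\end{lemma}

\begin{proof}
Let $M$ be a perfect matching of $K$. Drop its edges of the form $v^+v^-$ and map the other edges to $H$, keeping multiplicities. Every terminal gets degree 1, and every other vertex gets degree 0 or 2. So the components that contain terminals form a linkage $L(M)$, and $w(L(M))\le w(M)$.

Now fix a linkage $L$. A perfect matching $M$ with $L(M)=L$ consists of one matching for each path of $L$ and one for the remaining vertices, and these are chosen independently.

A path $Y=uv$ with one edge has a single matching, of label $\xi^Y\rho_Y$. A path $Y=uv_1\dots v_tv$ with $t\ge1$ has exactly two, namely
\[
\{uv_1^+,\,v_1^-v_2^+,\dots,v_t^-v\}\quad\text{and}\quad
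\{uv_1^-,\,v_1^+v_2^-,\dots,v_t^+v\}.
\]
Both have weight $w(Y)$. The products of their labels are $\xi^Yy_v$ and $\xi^Yy_u$, which again add up to $\xi^Y\rho_Y$.

On the vertices $v^+,v^-$ with $v$ not on $L$, any perfect matching of the induced subgraph of $K$ can be used. Let $B_L$ be the sum (\ref{eq:P}) for this subgraph. The matching formed by the edges $v^+v^-$ has weight 0 and contributes 1, and every other matching contributes a multiple of some $\xi_e$. All the assertions follow.
\end{proof}

\subsection{Sieving for connecting linkages}

For $I\subseteq[k]$, let $T_I=\bigcup_{i\in I}T_i$, and let $\bar y^I$ be obtained from $\bar y$ by replacing $y_u$ with $y_u+1$ for every $u\in T_I$. Define
\begin{equation}\label{eq:Q}
Q(\bar\xi,\bar y,z)=\sum_{I\subseteq[k]\setminus\{1\}}P(\bar\xi,\bar y^I,z).
\end{equation}
Let $\chi_I(Y)=1$ if exactly one end of the path $Y$ is in $T_I$, and $\chi_I(Y)=0$ otherwise. In characteristic two the substitution $\bar y\mapsto\bar y^I$ turns $\rho_Y$ into $\rho_Y+\chi_I(Y)$. So Lemma~\ref{lem:expand} gives
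\begin{equation}\label{eq:QC}
Q=\sum_L z^{w(L)}\xi^LB_LC_L,\qquad\text{where}\quad
C_L=\sum_{I\subseteq[k]\setminus\{1\}}\ \prod_{Y\in L}\bigl(\rho_Y+\chi_I(Y)\bigr).
\end{equation}

\begin{lemma}\label{lem:sieve}
The polynomial $C_L$ is nonzero if and only if $L$ is connecting.
\end{lemma}

\begin{proof}
Suppose that $\Gamma(L)$ is disconnected, and let $Z$ be the vertex set of a component not containing 1. Each path of $L$ has both ends or neither end in $T_Z$, so $\chi_{I\triangle Z}(Y)=\chi_I(Y)$ for all $Y\in L$. The map $I\mapsto I\triangle Z$ therefore splits the terms of $C_L$ into equal pairs, and $C_L=0$.

Suppose that $\Gamma(L)$ is connected, and let $L'$ be a set of paths of $L$ that forms a spanning tree of $\Gamma(L)$. Different paths of $L$ have different ends, so the $\rho_Y$ with $Y\in L$ are algebraically independent. View $C_L$ as a polynomial in them. The coefficient of $\prod_{Y\in L\setminus L'}\rho_Y$ is
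\[
\sum_{I\subseteq[k]\setminus\{1\}}\ \prod_{Y\in L'}\chi_I(Y).
\]
This counts the proper 2-colourings of the tree in which vertex 1 has a prescribed colour. There is exactly one such colouring, so $C_L\ne0$.
\end{proof}

\begin{theorem}\label{thm:Q}
There is a connecting linkage of weight at most $\ell$ if and only if $Q$ has a monomial of degree at most $\ell$ in $z$.
\end{theorem}

\begin{proof}
By (\ref{eq:QC}) and Lemma~\ref{lem:sieve}, every monomial of $Q$ is divisible by $z^{w(L)}$ for some connecting linkage $L$.

Conversely, let $L$ be connecting, and regard $Q$ as a polynomial in $\bar\xi$. Suppose that $\xi^L$ occurs in $\xi^{L'}B_{L'}$ for a linkage $L'$. Then $L$ consists of $L'$ and of edges that have no vertex on $L'$. Every path of $L$ contains a terminal, and all terminals lie on $L'$, so $L=L'$. Since $B_L(\bar0,z)=1$, the coefficient of $\xi^L$ in $Q$ is $z^{w(L)}C_L$. This is nonzero by Lemma~\ref{lem:sieve}.
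\end{proof}

\subsection{Reducing the weights}

The degree of $Q$ in $z$ may be exponential. However, we only need the coefficients of $z^\mu,\dots,z^\ell$, and these can be preserved with small weights. For a vertex set $S$, let $\delta(S)$ be the set of edges with exactly one end in $S$. We use Edmonds' duality theorem for weighted perfect matchings, together with the half-integrality of the dual solution; see \cite[Chapter~5]{CCPS} or \cite[Chapters~25 and~26]{Sch}.

\begin{lemma}[Edmonds]\label{lem:edmonds}
Let a graph with integer edge weights $w$ have a perfect matching, and let $\mu$ be the least weight of one. In polynomial time one can find integers $\pi_v$ for the vertices $v$, a laminar family $\mathcal S$ of vertex sets of odd size at least 3, and positive integers $\pi_S$ for $S\in\mathcal S$, such that $\sum_v\pi_v+\sum_S\pi_S=2\mu$ and every edge $uv$ satisfies
\[
\sigma(uv):=2w(uv)-\pi_u-\pi_v-\sum_{S\in\mathcal S:\,uv\in\delta(S)}\pi_S\ \ge\ 0 .
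\]
\end{lemma}

Let $N$ be the number of vertices of $K$.

\begin{lemma}\label{lem:cap}
Suppose that $K$ has a perfect matching. Let $g\in\N$ and $t=2g+1$. In polynomial time we can find integer weights $0\le w'(f)\le(N+1)t$ on the edges of $K$ and an integer $0\le\mu'\le Nt$ such that every perfect matching $M$ satisfies
\[
\min\{w'(M)-\mu',\,t\}=\min\{2(w(M)-\mu),\,t\}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:edmonds} to $K$. Summing $\sigma$ over a perfect matching $M$ gives
\begin{equation}\label{eq:excess}
2(w(M)-\mu)=\sum_{f\in M}\sigma(f)+\sum_{S\in\mathcal S}\pi_S\bigl(|M\cap\delta(S)|-1\bigr).
\end{equation}
As $|S|$ is odd, $|M\cap\delta(S)|\ge1$. Put $\sigma'(f)=\min\{\sigma(f),t\}$ and $\pi'_S=\min\{\pi_S,t\}$, and let
\[
w'(f)=\sigma'(f)+\sum_{S\in\mathcal S:\,f\in\delta(S)}\pi'_S,\qquad \mu'=\sum_{S\in\mathcal S}\pi'_S .
\]
The stated bounds hold because $|\mathcal S|\le N$. The number $w'(M)-\mu'$ is the right-hand side of (\ref{eq:excess}) with $\sigma',\pi'$ in place of $\sigma,\pi$. That expression is a combination of nonnegative numbers with coefficients in $\N$. If no number with a positive coefficient has been changed, its value is the same as before. Otherwise its value is at least $t$ both before and after the change.
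\end{proof}

Let $P'$ and $Q'$ be defined by (\ref{eq:P}) and (\ref{eq:Q}) with $w'$ in place of $w$. The two edges of $K$ that come from one edge of $H$ may now have different weights, so we do not apply Lemma~\ref{lem:expand} to $P'$. Instead we compare $Q'$ with $Q$ directly.

\begin{lemma}\label{lem:Qprime}
Let $g=\ell-\mu\ge0$. There is a connecting linkage of weight at most $\ell$ if and only if $Q'$ has a monomial of degree at most $\mu'+2g$ in $z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cap}, a perfect matching $M$ has $w'(M)\le\mu'+2g$ if and only if $w(M)=\mu+j$ for some $0\le j\le g$, and then $w'(M)=\mu'+2j$. The labels have not changed. So for $0\le j\le g$ the coefficient of $z^{\mu'+2j}$ in $Q'$ equals the coefficient of $z^{\mu+j}$ in $Q$. No other power of $z$ with exponent at most $\mu'+2g$ occurs in $Q'$, and no power with exponent below $\mu$ occurs in $Q$. Now apply Theorem~\ref{thm:Q}.
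\end{proof}

\subsection{Main result for Connecting Linkage}

It remains to test the condition of Lemma~\ref{lem:Qprime} without storing the coefficients of $Q'$. We need the following standard fact.

\begin{lemma}[\cite{Schw,Zip}]\label{lem:SZ}
A nonzero polynomial of total degree at most $d$ over a finite field $\F$ vanishes at a uniformly random point with probability at most $d/|\F|$.
\end{lemma}

\begin{theorem}\label{thm:CL}
An instance of CL of length $s$ can be solved by a randomized algorithm in time $2^k(g+1)s^{O(1)}$ and space $s^{O(1)}$, where $g=\max\{0,\ell-\mu\}$. Negative instances are always rejected. On a positive instance a connecting linkage of weight at most $\ell$ is returned with probability at least $1/2$.
\end{theorem}

\begin{proof}
We may assume that $H$ is nonempty. Compute $\mu$ from a minimum weight perfect matching of $K$. Reject if there is no perfect matching or if $\ell<\mu$. Otherwise apply Lemma~\ref{lem:cap}. Put
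\[
D=\mu'+2g,\qquad d=N(N+1)(2g+1).
\]
Both $D$ and the degree of $Q'$ in $z$ are at most $d$. Write $Q'=\sum_jQ'_j(\bar\xi,\bar y)z^j$, take a new indeterminate $\eta$, and let
\[
\Theta(\bar\xi,\bar y,\eta)=\sum_{j=0}^{D}Q'_j(\bar\xi,\bar y)\,\eta^j .
\]
By Lemma~\ref{lem:Qprime}, the instance is positive if and only if $\Theta\ne0$. Labels have degree at most 2 and a perfect matching has $N/2$ edges, so $\Theta$ has total degree at most $d+N$.

Let $q$ be the power of two with $2(d+N)<q\le4(d+N)$. The field $\F$ with $q$ elements can be constructed in time polynomial in $\log q$ \cite{Sho}. Choose the values of $\bar\xi,\bar y,\eta$ uniformly at random in $\F$, and accept if $\Theta$ does not vanish. A negative instance is never accepted. By Lemma~\ref{lem:SZ}, a positive one is accepted with probability more than $1/2$.

To evaluate $\Theta$, recall that $\sum_{\zeta\in\F\setminus\{0\}}\zeta^i$ equals 1 if $q-1$ divides $i$, and equals 0 otherwise. Since $d<q-1$, it follows that
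\[
\Theta(\bar\xi,\bar y,\eta)=\sum_{\zeta\in\F\setminus\{0\}}\Bigl(\sum_{j=0}^{D}(\eta/\zeta)^j\Bigr)\sum_{I\subseteq[k]\setminus\{1\}}P'(\bar\xi,\bar y^I,\zeta).
\]
The geometric sum is computed from its closed form by repeated squaring; when $\eta=\zeta$ it is $D+1$ modulo 2. For given $\zeta$ and $I$, let $A$ be the symmetric $N\times N$ matrix whose entry at an edge $f$ of $K$ is $\lambda(f)\zeta^{w'(f)}$, evaluated at $(\bar\xi,\bar y^I)$, and whose other entries are 0. In characteristic two the Pfaffian has no signs, so $P'(\bar\xi,\bar y^I,\zeta)=\pf A$. From $(\pf A)^2=\det A$ we get $\pf A=(\det A)^{q/2}$.

Thus $\Theta$ is a sum of $2^{k-1}(q-1)$ terms, each computable in time polynomial in $N$ and $\log q$. We add them one at a time, storing only $\zeta$, $I$ and the partial sum between terms. As $q=O(N^2(g+1))$ and $\log q=O(s)$, the test respects the stated time and space bounds.

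To find a linkage, repeat every test $s^{O(1)}$ times, so that with probability at least $1/2$ none of the following answers is wrong. Test the instance itself. Then go through the edges of $H$, deleting an edge whenever the instance without it is reported to be positive. Deletions do not decrease $\mu$, so they do not increase $g$. At the end the instance is positive and each remaining edge belongs to all of its solutions. Hence the remaining edges form a solution. We verify this before returning it.
\end{proof}

\subsection{The directed case}

\begin{lemma}\label{lem:directed}
Given a tame directed instance of CRPP, we can in polynomial time either construct a model with at most $k$ terminal sets or conclude that there is no connecting admissible vector.
\end{lemma}

\begin{proof}
\emph{Removing the vertices outside $V(R)$.} For distinct $u,v\in V(R)$, consider the paths from $u$ to $v$ that have at least one inner vertex and no inner vertex in $V(R)$. If there are any, add an arc $uv$ with demand 0, infinite capacity, and the weight of a lightest such path. Then delete $V\setminus V(R)$.

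By tameness, expanding the new arcs turns an admissible vector of the new instance into one of the old instance. This preserves the cost and the property of being connecting. Conversely, take a connecting admissible vector of the old instance, and cut an Euler tour of the component containing $V(R)$ at its visits to $V(R)$. Drop each piece that leaves $V(R)$ and has equal ends, and replace each other piece that leaves $V(R)$ by the new arc between its ends. This gives a connecting admissible vector of the new instance of no greater cost. So we may assume that $V=V(R)$.

\emph{Narrowing the bounds.} Write $d_x(v)$ for the in-degree of $v$ in $G_x$. Split every vertex $v$ into an entry and an exit, joined by an arc of capacity $c(v)$ and weight 0. The admissible vectors are then the feasible integral circulations of the resulting network. Compute one of minimum cost, say $x^0$, and stop if there is none. Put
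\begin{gather*}
a'(e)=\max\{a(e),x^0(e)-k\},\qquad b'(e)=\min\{b(e),x^0(e)+k\},\\
c'(v)=\min\{c(v),d_{x^0}(v)+k\}.
\end{gather*}
Call a vector \emph{near} if it is admissible for $a',b',c'$. Near vectors are admissible for $a,b,c$.

We claim that for each connecting admissible $x$ there is a connecting near vector of no greater cost. In the split network, write $x-x^0$ as a sum of signed incidence vectors of cycles, each agreeing in sign with $x-x^0$. Adding any subfamily of these cycles to $x^0$ gives a circulation that lies between $x^0$ and $x$ in every coordinate, and is therefore feasible. By the choice of $x^0$, every one of the cycles has nonnegative weight. Choose $k-1$ arcs $e$ with $x(e)>0$ that join up the components of $(V,R)$. For each of them with $x^0(e)=0$, choose one of the cycles through it. Let $x'$ be $x^0$ plus the chosen subfamily. Then $x'$ is positive on the $k-1$ arcs, it differs from $x^0$ by less than $k$ in every coordinate of the split network, and it costs no more than $x$. This proves the claim.

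\emph{The model.} The arcs with $a'(e)\ge1$ include $R$, so they split $V$ into $k'\le k$ components $V_1,\dots,V_{k'}$. For each vertex $v$, the graph $H$ has
\[
c'(v)-\sum_{e\text{ leaving }v}a'(e)\ \text{ \emph{out-copies}}\quad\text{and}\quad
c'(v)-\sum_{e\text{ entering }v}a'(e)\ \text{ \emph{in-copies}}.
\]
Both numbers lie between 0 and $k(|E|+1)$. Every out-copy of $v$ is joined to every in-copy of $v$ by an edge of weight 0. For each arc $e=uv$ we add $b'(e)-a'(e)\le2k$ pairs of vertices $\alpha,\beta$. In each pair, $\alpha$ is joined to the out-copies of $u$ by edges of weight $\omega(e)$, and $\beta$ is joined to $\alpha$ and to the in-copies of $v$ by edges of weight 0. Let $T_i$ consist of the copies of the vertices of $V_i$ and the pairs of the arcs with tail in $V_i$. Finally, add to $T_1$ two new vertices, adjacent only to each other, by an edge of weight $\sum_e\omega(e)(a'(e)-a(e))$.

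All vertices of $H$ are terminals, so the linkages are its perfect matchings. Given a perfect matching $L$, let $x(e)$ be $a'(e)$ plus the number of pairs of $e$ whose edge $\alpha\beta$ is not in $L$. If $L$ has $j$ edges between copies of $v$, then the in-degree and the out-degree of $v$ in $G_x$ both equal $c'(v)-j$. So $x$ is near, and its cost is $w(L)$. Every near vector $x$ arises in this way: match $x(e)-a'(e)$ pairs of each arc $e$ to distinct copies, match the other pairs internally, and match the remaining $c'(v)-d_x(v)$ out-copies of each vertex $v$ to its equally many remaining in-copies.

An arc $e$ between different sets $V_i,V_j$ has $a'(e)=0$. So $G_x$ has an arc between $V_i$ and $V_j$ if and only if $L$ has an edge between $T_i$ and $T_j$. Hence $x$ is connecting if and only if $L$ is. Together with the claim, this gives (P1) and (P2).
\end{proof}

We can now prove the two theorems of the introduction.

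\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct a model by Lemma~\ref{lem:undirected} or Lemma~\ref{lem:directed}. By (P1) we have $\ell-\mu\le\ell-\ell_0$. Apply Theorem~\ref{thm:CL}, and translate the linkage back by (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Construct a model $(H,w)$, say with $n\ge1$ vertices. A lightest connecting linkage $L^*$ has weight $\ell^*$, and $\mu\ge\ell_0$. First run the algorithm of Theorem~\ref{thm:CL} with budget $\mu$. This settles the case $\ell^*=\mu$.

Next, do the following for every power of two $\gamma$ with $1\le\gamma\le2\sum_ew(e)$. Let $\tau=\gamma/(2np)$ and $w_\gamma(e)=\lfloor w(e)/\tau\rfloor$, and let $\mu_\gamma$ be the least $w_\gamma$-weight of a linkage. By binary search over the budgets from $\mu_\gamma$ to $\mu_\gamma+2np+n$, find a connecting linkage of least $w_\gamma$-weight, if this weight is in that range. At the end, return the linkage of least $w$-weight among all those found, translated by (P1). We repeat each call $(s+\log p)^{O(1)}$ times, so that all calls succeed with probability at least $1/2$. Every call has gap $O(np)$, which gives the time and space bounds.

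Suppose that $\ell^*>\mu$, and consider the $\gamma$ with $\gamma/2<\ell^*-\mu\le\gamma$. A linkage has fewer than $n$ edges, so $\mu_\gamma\ge\mu/\tau-n$. Therefore
\[
w_\gamma(L^*)-\mu_\gamma\le\gamma/\tau+n=2np+n,
\]
and the search finds a connecting linkage $L$ with $w_\gamma(L)\le w_\gamma(L^*)$. It satisfies
\[
w(L)\le\tau\bigl(w_\gamma(L^*)+n\bigr)\le\ell^*+\frac{\gamma}{2p}\le\ell^*+\frac{\ell^*-\ell_0}{p}.\qedhere
\]
\end{proof}

\section{Limits of the Result}\label{sec:limits}

We first explain why the two cases of Theorem~\ref{thm:main} differ. Mannens \emph{et al.}~\cite{MNSS} made the corresponding observation for connected flows.

\begin{proposition}
Directed CRPP is NP-hard when $k=2$ and $\omega=0$, $\ell=0$.
\end{proposition}

\begin{proof}
Given a digraph and distinct vertices $s_1,t_1,s_2,t_2$, it is NP-hard to decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ \cite{FHW}. Add new arcs $t_1s_2$ and $t_2s_1$ with demand 1, give all other arcs demand 0, and let $b=1$ and $c=1$. A feasible closed walk is a cycle through the two new arcs. Such a cycle exists if and only if the two paths do.
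\end{proof}

Next we consider the base of the exponential. In \textsc{Set Cover} we are given a family $\mathcal F$ of subsets of $[n]$ and an integer $t$, and we ask whether at most $t$ members of $\mathcal F$ cover $[n]$. Recent work has broken the bound $2^n$ for sets of bounded size \cite{CMZ,KKN}, and also for the \textsc{Traveling Salesman Problem} \cite{JMNW}. We know of no algorithm with a base below 2 for sets of unrestricted size.

\begin{proposition}\label{prop:sc}
Let $\theta>1$. If DRPP or URPP, with polynomially bounded weights and $\ell$, can be solved in randomized time $O^*(\theta^k)$, then \textsc{Set Cover} can be solved in randomized time $\theta^n(n+|\mathcal F|)^{O(1)}$.
\end{proposition}

\begin{proof}
We may assume that $\mathcal F$ covers $[n]$ and that $1\le t\le n$. Put $\ell=n+t$. Take a vertex $(S,i)$ for each $S\in\mathcal F$ and $i\in S\cup\{0\}$. For each $S$, join every two vertices $(S,i),(S,j)$ by an edge of weight 1, or by two opposite arcs of weight 1 in the directed case. Call this the clique of $S$. For each $i\in\{0,\dots,n\}$, add a required cycle through all vertices $(S,i)$, with edges of weight $\ell+1$; it may have length one or two. Then $k=n+1$.

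A cover by at most $t$ sets gives a partition of $[n]$ into at most $t$ nonempty parts, each contained in a member of $\mathcal F$. For a part $X\subseteq S$, add a closed walk of length $|X|+1$ through the vertices $(S,i)$ with $i\in X\cup\{0\}$. This gives a connecting admissible vector of cost at most $n+t$.

Conversely, let $x$ be a connecting admissible vector of cost at most $\ell$. No required edge is repeated, so all edges of $G_{x-a}$ lie in the cliques. The required edges form cycles, so the nontrivial components of $G_{x-a}$ are Eulerian. Let these components have $n_1,\dots,n_r$ vertices. Each has at least as many edges as vertices, so $\sum_jn_j\le n+t$. Together they join up $n+1$ required cycles, so $\sum_j(n_j-1)\ge n$. Hence $r\le t$. Each component lies in one clique, and every required cycle meets some component. So at most $t$ sets cover $[n]$.
\end{proof}

\section{Discussion}\label{sec:dis}

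The statement one would most like is that DRPP and URPP can be solved deterministically in time $O^*(2^k)$ for all weights. We have neither proved nor disproved it. Three questions remain.
\begin{itemize}
\item Can the factor $g+1$ be removed from Theorem~\ref{thm:main} while keeping the base 2? Lemma~\ref{lem:cap} removes the part of the weight that every solution has to pay. The remaining part, which is the price of connectivity, is handled exactly only in pseudopolynomial time.

\item Can the algorithm be made deterministic? Randomness is used only to test $\Theta$, which is a sum of Pfaffians. For the related \textsc{Exact Matching} problem in general $n$-vertex graphs, the best deterministic bound we know of is $2^{n^{o(1)}}$ \cite{Goe}.

\item Can the base 2 be lowered? By Proposition~\ref{prop:sc}, this would improve the bound for unrestricted \textsc{Set Cover}, even if it were done only without capacities.
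\end{itemize}

\end{document}
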